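\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\mathcal{H}^{d-1}}
\newcommand{\sm}{\setminus}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\oG}{\overline{G}}
\newcommand{\Gs}{G_{\mathrm{s}}}
\newcommand{\tsub}{\mathrel{\tilde{\subset}}}
\newcommand{\teq}{\mathrel{\tilde{=}}}
\newcommand{\mres}{\mathbin{\llcorner}}

\begin{document}

\title[Strong equilibrium configurations for epitaxially strained films]{Strong equilibrium configurations and Korn's inequality for epitaxially strained films in any dimension}
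\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crismale and Friedrich proved that the relaxed energy of an epitaxially strained, linearly elastic film has minimizers in any dimension, with a $BV$ profile and a $GSBD$ displacement. We show that, for quadratic elastic energies and Lipschitz substrate data, all these minimizers are strong. The free surface together with the vertical cuts is essentially closed, the film is an open subgraph supporting Korn's inequality, and the displacement is $H^1$ up to the boundary. We also remove the \emph{a priori} bound on the height and the star-shapedness of the base. The main tool is a Korn inequality in $GSBD^p$ without exceptional sets, which holds under a trace condition with sharp threshold.
\end{abstract}

\maketitle

\section{Introduction}

A crystalline film deposited on a substrate with a different lattice spacing is strained. It can release elastic energy by forming islands, valleys, and vertical cracks, at the price of a larger free surface. Its equilibrium shapes are modeled as minimizers of the sum of these two energies among subgraphs of given volume.

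In two dimensions the problem is well understood. {\sc Bonnetier and Chambolle} \cite{BC} found minimizers given by a lower semicontinuous profile and a Sobolev displacement on its open subgraph, and their regularity was studied in \cite{FFLM,FM}. In higher dimensions, {\sc Chambolle and Solci} \cite{CS} treated energies which control the full gradient. Linear elasticity was reached by {\sc Crismale and Friedrich} \cite{CF}, who computed the relaxed energy and proved existence of minimizers for equibounded profiles over a star-shaped base. Their model was later derived from nonlinear elasticity in \cite{FKZ}. The minimizers of \cite{CF} are weak. The profile is a $BV$ function, the cuts might be dense in the film, and the displacement lies in the space $GSBD^2$ of {\sc Dal Maso} \cite{DM}, whose elements need not be integrable.

Without the subgraph constraint, weak minimizers are known to be strong. Following the scheme of {\sc De Giorgi, Carriero, and Leaci} \cite{DCL}, this was proved for the Griffith energy in \cite{CFI,CCI,CC3}, and by {\sc Kholmatov and Piovano} \cite{KP} for voids and free crystals in any dimension. These proofs use competitors with new cracks or holes in a small ball, which are not available for subgraphs. For Griffith almost-minimizers in the plane, square integrability of the full gradient was obtained recently by {\sc Labourie, Lamberti, and Lemenant} \cite{LLL}.

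Our aim is to prove both strong existence and integrability of the gradient for the constrained problem. To our knowledge, neither was known in dimension $d\ge3$. In three dimensions, the energy is
\[
G(u,h)=\int_{\Omega_h^+}\mathbb{C}e(u):e(u)\dx+\int_\omega\sqrt{1+|\nabla h|^2}\dx',
\]
where $\Omega_h^+=\{(x',x_3)\in\omega\times\R: 0<x_3<h(x')\}$ has prescribed volume, $e(u)$ is the symmetrized gradient, and $u$ equals a given Lipschitz function on $\omega\times\{0\}$. The results are as follows.

\textbf{(a) Existence:} The relaxed functional $\oG$ has minimizers for every bounded Lipschitz base $\omega$, with or without a bound on the height. Their profiles are bounded (Theorems~\ref{thm:ex} and~\ref{thm:main}).

\textbf{(b) Korn's inequality:} Every minimizing film supports Korn's inequality for all exponents in $(1,\infty)$. In particular $u,\nabla u\in L^2$. This follows from a general result which does not involve subgraphs (Theorem~\ref{thm:korn}).

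\textbf{(c) Strong minimizers:} Every minimizing profile has a lower semicontinuous representative. The topological free boundary of its subgraph coincides, up to a null set, with the surface charged by $\oG$. Hence the classical two-dimensional formulation has solutions in every dimension (Theorem~\ref{thm:main}).

Let us describe the ideas of the proofs.

\textbf{(a)} As in \cite{CS,CF}, we apply lower semicontinuity to all upward translates of the displacements. A Fubini argument then places the limiting jump set in a vertical cylinder. This replaces the $\sigma^p_{\rm sym}$-convergence of \cite{CF}.

\textbf{(b)} Removing material does not increase the elastic energy. For a minimizer this yields a trace inequality for the surface measure. Since cuts are counted twice, the inequality passes to each piece into which the body may split along a blow-up sequence, and so none of the pieces is small. With the compactness theorem of \cite{CC2} we deduce a good-$\lambda$ inequality, in the spirit of \cite{CP}.

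\textbf{(c)} A cut can be closed at a point only if it is closed everywhere below that point. We therefore work in a thin column which reaches down to the substrate, and show that smallness of the surface energy propagates down the column. A stopping time argument and a Whitney extension then close all cuts in the column, at an elastic cost much smaller than the surface energy gained. Whitney-type approximations were used for the Griffith energy in \cite{CCI}. Here, thanks to (b), the extension creates no new jump.

In Section~\ref{sec:set} we state the results, and in Section~\ref{sec:prel} we recall what is needed on subgraphs and $GSBD^p$. Sections~\ref{sec:korn}, \ref{sec:ex}, and~\ref{sec:reg} deal with Korn's inequality, existence, and regularity, respectively. Two technical lemmas are proved in the appendix.

\section{Setting and statement of the main results}\label{sec:set}

Let $d\ge2$ and write $x=(x',x_d)$. We denote by $|E|$ the Lebesgue measure of $E$, by $E^0$ and $E^1$ its points of density $0$ and $1$, and by $\partial^*E=\R^d\sm(E^0\cup E^1)$ its essential boundary. The symbols $\tsub$ and $\teq$ mean inclusion and equality up to $\hd$-null sets. A set is \emph{$k$-rectifiable} if it is Borel and countably $\mathcal H^k$-rectifiable.

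\subsection{Epitaxially strained films}

Let $\omega\subset\R^{d-1}$ be a bounded Lipschitz domain, and set
\[
\Omega=\omega\times(-1,\infty),\qquad \Omega_h=\{x\in\Omega:x_d<h(x')\},\qquad\Omega_h^+=\Omega_h\cap\{x_d>0\}.
\]
Fix $M\in(0,\infty]$ and a volume $0<m<M|\omega|$. A \emph{profile} is a function $h\in L^1(\omega)$ with $0\le h\le M$. The datum is a Lipschitz map $u_0\colon\omega\to\R^d$, viewed as a function on $\omega\times\R$ independent of $x_d$. A displacement $u$ associated with $h$ is always required to satisfy
\begin{equation}\label{eq:bc}
u=u_0\ \text{ in }\omega\times(-1,0),\qquad u=0\ \text{ in }\Omega\sm\Omega_h .
\end{equation}
The density $f$ is a convex function on symmetric matrices with $f(0)=0$ and $c_1|\xi|^p\le f(\xi)\le c_2(1+|\xi|^p)$, where $1<p<\infty$ and $c_1,c_2>0$. We set
\[
G(u,h)=\int_{\Omega_h^+}f(e(u))\dx+\int_\omega\sqrt{1+|\nabla h|^2}\dx'
\]
if $h\in C^1(\omega)$ and $u\in W^{1,p}(\Omega_h;\R^d)$, and $G=+\infty$ otherwise. Let $\oG$ be the lower semicontinuous envelope of $G$ for local convergence in measure of $u$ and $L^1$-convergence of $h$. The \emph{strong functional} is
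\[
\Gs(u,h)=\int_{\Omega_h^+}f(e(u))\dx+\hd(\partial\Omega_h\cap\Omega)+\hd(\partial\Omega_h\cap\Omega_h^1),
\]
defined for lower semicontinuous profiles $h$ and $u\in W^{1,p}(\Omega_h;\R^d)$. Here $\Omega_h$ is open and $\partial\Omega_h$ is its topological boundary. In the weak formulation it is convenient to treat the cuts as a separate variable.

\begin{definition}
Let $h\in BV(\omega)$ be a profile. A \emph{vertical cut} is a Borel set $\Sigma\subset\Omega_h^1\cap(\Gamma\times(0,\infty))$, for some $(d{-}2)$-rectifiable $\Gamma\subset\omega$, such that $(\Sigma+te_d)\cap\Omega_h^1\subset\Sigma$ for all $t>0$. The triple $(u,h,\Sigma)$ is \emph{admissible} if moreover $u\in GSBD^p(\omega\times(-1,T))$ for all $T>0$, \eqref{eq:bc} holds, and $J_u\cap\Omega_h^1\tsub\Sigma$. Its energy is
\[
\cG(u,h,\Sigma)=\int_{\Omega_h^+}f(e(u))\dx+\hd(\partial^*\Omega_h\cap\Omega)+2\hd(\Sigma).
\]
A \emph{minimizing triple} is a minimizer of $\cG$ under the constraint $\int_\omega h\dx'=m$.
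\end{definition}

For $M<\infty$ and star-shaped $\omega$, \cite[Theorem~2.4]{CF} expresses $\oG$ by this formula, with $\Sigma$ the part of $\Omega_h^1$ lying above $J_u$. We shall not use that theorem.

\begin{theorem}[Existence and integrability]\label{thm:ex}
Minimizing triples exist. For each of them, $h$ is bounded, and $u$ and its approximate gradient $\nabla u$ belong to $L^p(\Omega)$.
\end{theorem}

The following is our main result.

\begin{theorem}[Minimizers are strong]\label{thm:main}
Let $p=2$ and $f(\xi)=\mathbb C\xi:\xi$, with $\mathbb C$ symmetric and positive definite on symmetric matrices. The minimizers of $\oG$ with volume $m$ are exactly the pairs $(u,h)$ which are part of a minimizing triple $(u,h,\Sigma)$. For every such triple, $h$ has a bounded lower semicontinuous representative with the following properties.
\begin{itemize}
\item[(i)] $\partial\Omega_h\cap\Omega\teq(\partial^*\Omega_h\cap\Omega)\cup\Sigma$.
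\item[(ii)] $u\in H^1(\Omega_h;\R^d)\cap C^\infty(\Omega_h^+;\R^d)$. Moreover, for $1<q<\infty$, every $v\in W^{1,q}_{\rm loc}(\Omega_h;\R^d)$ with $e(v)\in L^q(\Omega_h)$ lies in $W^{1,q}(\Omega_h;\R^d)$, and
\[
\|\nabla v\|_{L^q(\Omega_h)}\le C\big(\|v\|_{L^q(\Omega_h)}+\|e(v)\|_{L^q(\Omega_h)}\big)
\]
with $C$ independent of $v$.
\item[(iii)] $\Gs(u,h)=\min\Gs=\min\oG=\inf G$, all problems being posed with volume $m$.
\end{itemize}
\end{theorem}

\begin{remark}[Scope]
In \cite{CF} the datum is any element of $W^{1,p}(\omega\times(-1,0);\R^d)$. Only its trace on $\omega\times\{0\}$ matters, and we require this trace to be Lipschitz. This covers the usual mismatch datum $u_0=e_0(x',0)$, $e_0\in\R$. We prove closedness only for quadratic $f$. We claim neither a uniform lower Ahlfors bound nor smoothness for the free boundary.
\end{remark}

\subsection{Korn's inequality on sets with cuts}

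Let $O\subset\R^d$ be a bounded Lipschitz domain, $A\subset O$ a set of finite perimeter, and $\Sigma\subset A^1$ a Borel set. Define
\begin{gather*}
\mu=\hd\mres(\partial^*A\cap O)+2\hd\mres\Sigma,\\
X^q=\{v\in GSBD^q(O): v=v\chi_A,\ J_v\cap A^1\tsub\Sigma\}.
\end{gather*}

\begin{theorem}[Korn's inequality]\label{thm:korn}
Let $1\le\vartheta<2$ and $\Lambda>0$, and assume the trace condition
\begin{equation}\label{eq:T}
\int\phi\dd\mu\le\int_A(\vartheta|\nabla\phi|+\Lambda\phi)\dx\qquad\text{for all }\phi\in C^1_c(\R^d),\ \phi\ge0 .
\end{equation}
Then, for $1<q<\infty$, every $v\in X^q$ belongs to $L^q(O;\R^d)$, and
\begin{equation}\label{eq:korn}
\|\nabla v\|_{L^q(O)}\le C\big(\|v\|_{L^q(O)}+\|e(v)\|_{L^q(O)}\big),\qquad C=C(O,\vartheta,\Lambda,q).
\end{equation}
\end{theorem}

\begin{remark}[Sharpness]
The theorem fails for $\vartheta=2$. Let $A=O=(-1,1)^d$ and $\Sigma=O\cap\{x_d\in\{0,k^{-2}\}\}$, $k\ge2$. Since $2\phi(x',t)\le\int_{-1}^1(|\partial_d\phi|+2\phi)\dx_d$ for $|t|\le\frac12$, condition \eqref{eq:T} holds with $\vartheta=2$ and $\Lambda=4$. Let $v=\sin(kx_1)e_d-kx_d\cos(kx_1)e_1$ for $0<x_d<k^{-2}$, and $v=0$ elsewhere. In this layer $|v|,|e(v)|\le2$, whereas $\partial_1v_d=k\cos(kx_1)$. So no constant independent of $k$ works in \eqref{eq:korn}.
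\end{remark}

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Balls $B_r(x)$ are open, $B_r=B_r(0)$, and $\varrho_\eps=\eps^{-d}\varrho(\cdot/\eps)$ is a standard radial mollifier. A \emph{rigid motion} is an affine map with skew-symmetric gradient. Every affine map $a$ satisfies
\begin{equation}\label{eq:aff}
\|a\|_{L^\infty(B_r)}\le\frac{C(d,\kappa)}{|E|}\int_E|a|\dx\qquad\text{if }E\subset B_r,\ |E|\ge\kappa r^d .
\end{equation}
For sets of finite perimeter and covering theorems we refer to \cite{AFP}.

\subsection{Subgraphs}\label{sec:sub}
Let $h\in BV(\omega)$. The perimeter of $\Omega_h$ in $\Omega$ does not increase when $h$ is composed with a $1$-Lipschitz function, and the outer normal satisfies $\nu_d\ge0$ in $\Omega$. If $x\in\Omega_h^1$, then all points of $\Omega$ below $x$ are in $\Omega_h^1$. By \cite[4.5.9(5)]{Fe}, $\Omega_h^1$ agrees up to an $\hd$-null set with the strict subgraph of the lower approximate limit of $h$, which it contains. Hence
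\begin{equation}\label{eq:up}
\text{for $\hd$-a.e.\ $x\in\Omega_h^1$ there is $\tau>0$ with $x+\tau e_d\in\Omega_h^1$.}
\end{equation}
If $F\subset\Omega$ is bounded, has finite perimeter, and contains $\omega\times(-1,0)$, then by \cite[Lemma~14.7]{Gi}
\begin{equation}\label{eq:rearr}
\hd(\partial^*\Omega_g\cap\Omega)\le\hd(\partial^*F\cap\Omega)\qquad\text{for }g(x')=\int_0^\infty\chi_F(x',t)\dd t .
\end{equation}
Finally, if $\Gamma$ is $(d{-}2)$-rectifiable, then $\Gamma\times\R$ is $(d{-}1)$-rectifiable with horizontal normal, and $\hd=\mathcal H^{d-2}\otimes\mathcal L^1$ on it \cite[3.2.23]{Fe}.

\subsection{$GSBD^p$ functions}\label{sec:gsbd}
Let $1<p<\infty$ and let $O$ be a bounded Lipschitz domain. The vector space $GSBD^p(O)$ consists of the $v\in GSBD(O)$ with $e(v)\in L^p$ and $\hd(J_v)<\infty$, see \cite{DM}. Its definition by slicing shows that it is stable under multiplication by characteristic functions of sets of finite perimeter and under extension by zero across $\partial O$. Its elements in $L^p$ may also be multiplied by Lipschitz functions. Likewise, let $U\subset O$ be open with $\hd(\partial U)<\infty$, and let $v\in W^{1,p}_{\rm loc}(U;\R^d)$ with $e(v)\in L^p(U)$. Then $v\chi_U\in GSBD^p(O)$, with jump set essentially contained in $\partial U$, because almost every line meets $\partial U$ in a finite set.

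We use three known results.

\begin{theorem}[Small jump sets, \cite{CCS}]\label{thm:ccs}
Let $Q$ be a ball or a cube of diameter $r$, and let $v\in GSBD^p(Q)$. Then $v$ is approximately differentiable a.e. There are a rigid motion $a$ and a set $S\subset Q$ with $|S|\le C\hd(J_v)^{d/(d-1)}$ such that
\[
r^{-1}\|v-a\|_{L^p(Q\sm S)}+\|\nabla v-\nabla a\|_{L^p(Q\sm S)}\le C\|e(v)\|_{L^p(Q)},\qquad C=C(d,p).
\]
If $\hd(J_v)=0$, then $v\in W^{1,p}(Q;\R^d)$.
\end{theorem}

\begin{theorem}[Compactness, {\cite[Theorem~1.1]{CC1}, \cite[Theorem~1.1]{CC2}}]\label{thm:cc}
Let $v_n\in GSBD^p(O)$ with $\sup_n(\|e(v_n)\|_{L^p}+\hd(J_{v_n}))<\infty$. Along a subsequence the following hold.
\begin{itemize}
\item[(i)] There are a set $Z$ of finite perimeter and $v\in GSBD^p(O)$, vanishing on $Z$, such that $|v_n|\to\infty$ a.e.\ in $Z$, $v_n\to v$ a.e.\ in $O\sm Z$, $e(v_n)\rightharpoonup e(v)$ in $L^p(O\sm Z)$, and $\hd(J_v)\le\liminf_n\hd(J_{v_n})$.
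\item[(ii)] There are a partition $(P_j)_j$ of $O$ into sets of finite perimeter and rigid motions $a_n^j$ such that $v_n-a_n^j$ has a finite limit a.e.\ in $P_j$, and $|v_n-a_n^j|\to\infty$ a.e.\ in $O\sm P_j$.
\end{itemize}
\end{theorem}

\begin{theorem}[Lower semicontinuity, \cite{CF}]\label{thm:lsc}
Let $A_n,A\subset O$ have finite perimeter, with $\chi_{A_n}\to\chi_A$ a.e. Let $v_n=v_n\chi_{A_n}$, $v$, and $Z$ be as in Theorem~\ref{thm:cc}(i). Suppose that measures $\mu_n\ge\hd\mres\partial^*A_n+2\hd\mres(J_{v_n}\cap A_n^1)$ converge weakly$^*$ in $O$ to $\lambda$. Then, in $O$,
\[
\lambda\ge\hd\mres\partial^*A+2\hd\mres\big((J_v\cup\partial^*Z)\cap A^1\big).
\]
\end{theorem}

This is the lower semicontinuity of the relaxed void energy $\overline F_\infty$ of \cite[Proposition~5.5]{CF}. One applies it on every ball compactly contained in $O$, with bulk density $\eps|\xi|^p$, and lets $\eps\to0$.

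The next consequence of Theorem~\ref{thm:ccs} is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:meas}
Let $v_n\in GSBD^p(O)$ with $\sup_n\hd(J_{v_n})<\infty$ and $e(v_n)\to0$ in $L^p$. If $v_n\to0$ in measure on a measurable set $P\subset O$, then $\nabla v_n\to0$ in measure on $P$.
\end{lemma}

\section{Korn's inequality under the trace condition}\label{sec:korn}

In this section we assume \eqref{eq:T}. Constants depend only on $O$, $\vartheta$, $\Lambda$, and the exponents, and functions are extended by zero outside $O$. Fix $L$ and $r_0\in(0,1]$ such that, in every ball $B_{4r_0}(x)$ with $x\in O$, the set $O$ coincides with a rotated epigraph $W$ of an $L$-Lipschitz function. For such $W$ and bounded $F\subset W$ one has
\begin{equation}\label{eq:iso}
|F|^{(d-1)/d}\le C(d,L)\,\hd(\partial^*F\cap W).
\end{equation}

\subsection{A good-$\lambda$ inequality}
The assumption $\vartheta<2$ is used only in the first lemma.

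\begin{lemma}[Detached pieces are large]\label{lem:piece}
After decreasing $r_0$, there is $\kappa\in(0,|B_1|)$ with the following property. Let $W$ be a rotated $L$-Lipschitz epigraph, and let $P\subset A\subset W\cap B_3$ have finite perimeter. Let $\lambda$ be a measure on $B_3$ such that, in $B_3$,
\begin{gather*}
\lambda\ge\hd\mres(\partial^*A\cap W)+2\hd\mres(\partial^*P\cap A^1),\\
\int\phi\dd\lambda\le\int_A(\vartheta|\nabla\phi|+\Lambda r_0\phi)\dx\qquad\text{for }0\le\phi\in C_c^1(B_3).
\end{gather*}
If $|P\cap B_1|>0$, then $|P\cap B_2|\ge3\kappa$.
\end{lemma}

\begin{proof}
Let $\Psi\in C^1([0,1])$ be nondecreasing, with $\Psi(0)=0$ and $\Psi=1$ on $[\frac12,1]$. Set $\chi_\eps=\chi_P*\varrho_\eps$ and test with $\phi=\zeta\Psi(\chi_\eps)$, where $0\le\zeta\in C^1_c(B_3)$. As $\eps\to0$, we have $\Psi(\chi_\eps)\to\chi_P$ a.e., and $\Psi(\chi_\eps)\to1$ $\hd$-a.e.\ on $\partial^*P$. Since $|\nabla\chi_\eps|\le\varrho_\eps*|D\chi_P|$,
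\[
\int_A\zeta|\nabla\Psi(\chi_\eps)|\dx\le\int_{\partial^*P}k_\eps\dd\hd,\qquad k_\eps=\varrho_\eps*\big(\chi_A\zeta\Psi'(\chi_\eps)\big).
\]
The functions $k_\eps$ are uniformly bounded. At $\hd$-a.e.\ $x\in\partial^*P$ the blow-up of $P$ is a half-space $H$. As $P\subset A$, for $\hd$-a.e.\ such $x$ either $x\in A^1$, or $x\in\partial^*A$ and the blow-up of $A$ is also $H$. In the first case
\[
k_\eps(x)\to\zeta(x)\int_{\R^d}\varrho\,\Psi'(\chi_H*\varrho)\dd y=\zeta(x)\int_0^1\Psi'(t)\dd t=\zeta(x).
\]
In the second case $k_\eps(x)\to\zeta(x)\int_H\varrho\,\Psi'(\chi_H*\varrho)\dd y=0$, because $\chi_H*\varrho\ge\frac12$ on $H$. Letting $\eps\to0$ we obtain
\[
\int_{\partial^*P\cap\partial^*A\cap W}\zeta\dd\hd+(2-\vartheta)\int_{\partial^*P\cap A^1}\zeta\dd\hd\le\int_P(\vartheta|\nabla\zeta|+\Lambda r_0\zeta)\dx .
\]
Let $b(t)=|P\cap B_t|$. It follows that $(2-\vartheta)\hd(\partial^*P\cap W\cap B_t)\le\vartheta b'(t)+\Lambda r_0b(t)$ for a.e.\ $t<3$. Then \eqref{eq:iso}, applied to $P\cap B_t$, gives $b^{(d-1)/d}\le C(b'+\Lambda r_0b)$. For small $r_0$ the last term can be absorbed. Thus $(b^{1/d})'\ge c>0$ a.e.\ in $(1,2)$, and the claim follows.
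\end{proof}

Rescaling and taking $P=A$, we find in particular
\begin{equation}\label{eq:dens}
|A\cap B_r(x)|>0\quad\Longrightarrow\quad|A\cap B_{2r}(x)|\ge3\kappa r^d\qquad(x\in O,\ r\le r_0).
\end{equation}

\begin{lemma}\label{lem:key}
Let $1<q<\infty$. There is $C_0\ge3$ such that for every $\eta>0$ there is $\gamma>0$ with the following property. Let $v\in X^q$, $x\in O$, $r\le r_0$, $t>0$, and let $g=|\nabla v|$ or $g=|v|/r$. If
\[
r^{-d}\int_{B_{3r}(x)}|e(v)|^q\dd y\le(\gamma t)^q\qquad\text{and}\qquad|\{g>t\}\cap B_{2r}(x)|\le\kappa r^d,
\]
then $|\{g>C_0t\}\cap B_r(x)|\le\eta r^d$.
\end{lemma}

\begin{proof}
By \eqref{eq:aff}, choose $C_0\ge 3$ such that an affine map bounded by $2$ on a subset of $B_2$ of measure $\kappa$ is bounded by $C_0-1$ on $B_2$. Suppose that the statement fails for some $\eta$ and a sequence $\gamma_n\to0$. Rescale the counterexamples so that $x=0$ and $r=t=1$, and denote the resulting objects by $W_n,A_n,\mu_n,v_n,g_n$. We may assume that $g_n$ is of the same type for all $n$.

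By \eqref{eq:T}, $\mu_n(B_3)$ is bounded. Hence so are the perimeter of $A_n$ and the measure of $J_{v_n}$ in $B_3$. We pass to a subsequence such that, in $B_3$, the epigraphs $W_n$ converge to an epigraph $W$, $\chi_{A_n}\to\chi_A$ a.e., and $\mu_n\to\lambda$ weakly$^*$. The rescaled condition \eqref{eq:T} passes to the limit and gives the second hypothesis of Lemma~\ref{lem:piece}.

Apply Theorem~\ref{thm:cc}(ii) to $v_n/\gamma_n$ in $B_3$. We get a partition $(P_j)_j$ and rigid motions $a_n^j$ such that $(v_n-a_n^j)/\gamma_n$ converges a.e.\ in $P_j$ and diverges a.e.\ outside. Fix $j$ such that $P=P_j\cap A$ satisfies $|P\cap B_1|>0$. The sequence $\chi_{A_n}(v_n-a_n^j)/\gamma_n$ diverges exactly on $A\sm P$, up to a null set. Theorem~\ref{thm:lsc}, used on balls compactly contained in $W\cap B_3$, gives the first hypothesis of Lemma~\ref{lem:piece}. Therefore $|P\cap B_2|\ge3\kappa$.

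Now $v_n-a_n^j\to0$ a.e.\ in $P$, and $\nabla v_n-\nabla a_n^j\to0$ in measure on $P$ by Lemma~\ref{lem:meas}. Moreover, $g_n\le1$ on a subset of $P\cap B_2$ of measure at least $2\kappa$. For large $n$ it follows that $|\nabla a_n^j|\le2$ if $g_n=|\nabla v_n|$, and that $|a_n^j|\le C_0-1$ in $B_2$ if $g_n=|v_n|$. In both cases $|\{g_n>C_0\}\cap P\cap B_1|\to0$.

We sum over $j$ by dominated convergence. Since $g_n=0$ a.e.\ outside $A_n$, we get $|\{g_n>C_0\}\cap B_1|\to0$, a contradiction.
\end{proof}

\begin{lemma}[Good-$\lambda$ inequality]\label{lem:good}
Let $v\in X^q$, let $(g,\sigma)=(|\nabla v|,0)$ or $(g,\sigma)=(|v|,1)$, and let $R\le r_0$. For an open set $Y$ put $Y'=Y+B_{2R}$, and define
\[
N(x)=\sup_{0<r\le R}r^\sigma\Big(r^{-d}\int_{B_{3r}(x)}|e(v)|^q\dd y\Big)^{1/q}.
\]
For every $\eta>0$ there is $\gamma>0$, independent of $v,R,Y,t$, such that
\[
|\{g>C_0t\}\cap Y|\le\eta|\{g>t\}\cap Y'|+|\{N>\gamma t\}\cap Y|
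\]
whenever $t>0$ and $|\{g>t\}\cap Y'|\le\kappa(R/10)^d$.
\end{lemma}

\begin{proof}
Take $\gamma$ from Lemma~\ref{lem:key} for $\eta'=10^{-d}\kappa\eta$, and let $E=\{g>t\}\cap Y'$. Almost every $x\in Y$ with $g(x)>C_0t$ and $N(x)\le\gamma t$ lies in $E^1\cap O$. For such $x$, let $s_x$ be the largest $s>0$ with $|E\cap B_s(x)|\ge\kappa(s/2)^d$. Then $r=5s_x\le R$, $B_{2r}(x)\subset Y'$, and $|E\cap B_{2r}(x)|\le\kappa r^d$. Lemma~\ref{lem:key}, at level $t/r^\sigma$, gives
\[
|\{g>C_0t\}\cap B_{5s_x}(x)|\le\eta'(5s_x)^d\le\eta|E\cap B_{s_x}(x)|.
\]
Vitali's covering lemma concludes the proof.
\end{proof}

\subsection{Global and local inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:korn}]
We use Lemma~\ref{lem:good} with an exponent $q_0\in(1,q)$, $Y=\R^d$, $R=r_0$, and $\eta=C_0^{-q}/2$. The maximal theorem gives $\|N\|_{L^q}\le C\|e(v)\|_{L^q}$. Let $t_0>0$ satisfy $|\{g>t_0\}|\le\kappa(r_0/10)^d$, and set $I(T)=\int_0^Tt^{q-1}|\{g>t\}|\dd t<\infty$. Multiplying the good-$\lambda$ inequality by $t^{q-1}$ and integrating over $(t_0,T)$, we find
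\[
I(C_0T)\le|O|(C_0t_0)^q+\tfrac12I(T)+C\|e(v)\|_{L^q}^q .
\]
Hence $\|g\|_{L^q}\le C(t_0+\|e(v)\|_{L^q})$. For $g=|v|$ this shows that $v\in L^q$.

For $g=|\nabla v|$ we can take $t_0=C(\|v\|_{L^q}+\|e(v)\|_{L^q})$. Indeed, \eqref{eq:T} gives $\hd(J_v\cap O)\le\mu(O)\le\Lambda|O|$. If no such $C$ existed, there would be $v_n$ obeying this bound, with $v_n\to0$ and $e(v_n)\to0$ in $L^q$, and $|\{|\nabla v_n|>1\}|>\kappa(r_0/10)^d$. This contradicts Lemma~\ref{lem:meas}.
\end{proof}

\begin{proposition}[Poincar\'e--Korn inequality]\label{prop:pk}
Let $\bar s=2+2/d$. There is $\eps_0>0$ with the following property. If $B_{2r}(x)\subset O$, $r\le r_0$, and $\mu(B_{2r}(x))\le\eps_0r^{d-1}$, then for every $v\in X^2$ there is a rigid motion $a$ such that
\[
\Big(r^{-d}\int_{A\cap B_r(x)}|v-a|^{\bar s}\dd y\Big)^{1/\bar s}\le Cr\Big(r^{-d}\int_{B_{2r}(x)}|e(v)|^2\dd y\Big)^{1/2}.
\]
\end{proposition}

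\begin{proof}
Rescale so that $x=0$ and $r=1$. Lemma~\ref{lem:good} is then available for all $R\le1$. Take $a$ from Theorem~\ref{thm:ccs} in $B_2$, and let $z=(v-a)\chi_A\in X^2$. By homogeneity it suffices to bound $\|z\|_{L^{\bar s}(B_1)}$ when $\|e(v)\|_{L^2(B_2)}\le1$.

Set $s=2d/(d-1)>\bar s$, $\rho_k=1+\frac12C_0^{-ks/d}$, and $R_k=(\rho_k-\rho_{k+1})/2$. Then $\kappa(R_k/10)^d=cC_0^{-ks}$ for a constant $c>0$. We apply Lemma~\ref{lem:good} to $g=|z|$, with $q=2$, $Y=B_{\rho_{k+1}}$, $R=R_k$, and $\eta=C_0^{-s}/2$. Each point of $\{N>t\}\cap Y$ is the center of a ball $B\subset B_2$ of radius $3r'$, $r'\le1$, with $t^2(r')^{d-1}\le\int_B|e(v)|^2\dd y$. By Vitali's lemma,
\[
|\{N>t\}\cap Y|\le C\sum\nolimits_i(r'_i)^d\le C\Big(\sum\nolimits_i(r'_i)^{d-1}\Big)^{d/(d-1)}\le Ct^{-s}.
\]
Let $b_k=|\{|z|>C_0^kt_0\}\cap B_{\rho_k}|$. Theorem~\ref{thm:ccs} gives $b_0\le C\eps_0^{d/(d-1)}+Ct_0^{-2}$. If $b_k\le cC_0^{-ks}$, then
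\[
b_{k+1}\le\tfrac12C_0^{-s}b_k+C(\gamma t_0)^{-s}C_0^{-ks}.
\]
For $\eps_0$ small and $t_0$ large, induction gives $b_k\le cC_0^{-ks}$ for all $k$. So $z$ is bounded in weak $L^s(B_1)$, and hence in $L^{\bar s}(B_1)$.
\end{proof}

\section{Compactness and existence of minimizers}\label{sec:ex}

\subsection{Compactness}
We first show how to recognize that a set is contained in a vertical cut.

\begin{lemma}\label{lem:hull}
Let $h\in BV(\omega)$ be a profile and let $J\subset\Omega_h^1\cap\{x_d\ge0\}$ be $(d{-}1)$-rectifiable. Let $\lambda$ be a finite measure with $\hd\mres((J+te_d)\cap\Omega_h^1)\le\lambda$ for all $t\ge0$. Then there is a vertical cut $\Sigma$ with $J\tsub\Sigma$ and $\hd(\Sigma)\le\lambda(\Omega_h^1)$.
\end{lemma}

\begin{proof}
For countably many $t_i\ge0$, a decomposition into disjoint sets gives
\begin{equation}\label{eq:union}
\hd\Big(\Omega_h^1\cap\bigcup\nolimits_i(J+t_ie_d)\Big)\le\lambda(\Omega_h^1)<\infty .
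\end{equation}
Countable unions of rectifiable sets are rectifiable. So we can choose a $(d{-}2)$-rectifiable $\Gamma\subset\omega$ which maximizes $\hd(J\cap(\Gamma\times\R))$. Then $J_0=J\sm(\Gamma\times\R)$ meets every cylinder over a $(d{-}2)$-rectifiable set in a null set.

Suppose that $\hd(J_0)>0$. By \eqref{eq:up}, $J_1=\{x\in J_0:x+\tau e_d\in\Omega_h^1\}$ has positive measure for some $\tau>0$. For a.e.\ $s$ the section $S_s=\{x':(x',s)\in J_1\}$ is $(d{-}2)$-rectifiable \cite[3.2.22]{Fe}. By Fubini's theorem,
\begin{align*}
0=\int_\R\hd(J_1\cap(S_s\times\R))\dd s&=\int_{J_1}\mathcal L^1(\{s:(x',s)\in J_1\})\dd\hd(x)\\
&=\int_\R\hd(J_1\cap(J_1+te_d))\dd t .
\end{align*}
We can therefore choose inductively infinitely many $t_i\in(0,\tau)$ such that the sets $J_1+t_ie_d\subset\Omega_h^1$ are essentially disjoint. This contradicts \eqref{eq:union}. Hence $J\tsub\Gamma\times\R$.

The set
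\[
\Sigma=\big\{x\in\Omega_h^1\cap(\Gamma\times\R):\mathcal L^1(\{s<x_d:(x',s)\in J\})>0\big\}
\]
is a vertical cut. The rational translates of a set of positive measure cover almost all of $\R$. So on each vertical line over $\Gamma$ we have $J\subset\Sigma\subset\bigcup_{t\in\mathbb Q,\,t>0}(J+te_d)$ up to $\mathcal L^1$-null sets. By Fubini's theorem these inclusions hold up to $\hd$-null sets, and \eqref{eq:union} concludes the proof.
\end{proof}

\begin{proposition}[Compactness and lower semicontinuity]\label{prop:comp}
Let $(u_n,h_n,\Sigma_n)$ be admissible triples with bounded energy and bounded volume. There is an admissible triple $(u,h,\Sigma)$ such that, along a subsequence, $u_n\to u$ a.e., $h_n\to h$ in $L^1(\omega)$, and $\cG(u,h,\Sigma)\le\liminf_n\cG(u_n,h_n,\Sigma_n)$.
\end{proposition}

\begin{proof}
Along a subsequence realizing the lower limit, $h_n\to h\in BV(\omega)$ in $L^1$ and a.e., and the measures $\hd\mres\partial^*\Omega_{h_n}+2\hd\mres\Sigma_n$ converge weakly$^*$ in $\Omega$ to some $\lambda$. Theorem~\ref{thm:cc}(i) on the cylinders $\omega\times(-1,T)$ and a diagonal argument provide a limit $u$ satisfying \eqref{eq:bc} and a divergence set $Z\subset\Omega_h^+$. Put $J=(J_u\cup\partial^*Z)\cap\Omega_h^1$.

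Extend $u_n$ by $u_0$ to $\{x_d\le-1\}$, fix $t\ge0$, and let $v_n=u_n(\cdot-te_d)\chi_{\Omega_{h_n}}$. Since $\Sigma_n$ is a vertical cut, $J_{v_n}\cap\Omega_{h_n}^1\tsub\Sigma_n$. Theorem~\ref{thm:lsc} gives, in $\Omega$,
\[
\lambda\ge\hd\mres\partial^*\Omega_h+2\hd\mres((J+te_d)\cap\Omega_h^1).
\]
By Lemma~\ref{lem:hull}, applied to $\lambda/2$, there is a vertical cut $\Sigma$ with $J\tsub\Sigma$ and $\hd(\partial^*\Omega_h\cap\Omega)+2\hd(\Sigma)\le\lambda(\Omega)$.

In particular, almost every vertical line misses $\partial^*Z\cap\Omega_h^1$. So for a.e.\ $x'$ the function $\chi_Z(x',\cdot)$ is constant on $(-1,h(x'))$. It vanishes on $(-1,0)$, whence $|Z|=0$. The elastic energy is now lower semicontinuous by convexity.
\end{proof}

\subsection{The trace condition for minimizers}
If $(v,g,\Sigma')$ is admissible and $\hat g\le g$ is a $BV$ profile, the \emph{restriction} $(v\chi_{\Omega_{\hat g}},\hat g,\Sigma'\cap\Omega_{\hat g}^1)$ is admissible, and its elastic energy is not larger. As in the planar theory \cite{FFLM,FM}, the volume constraint can be replaced by a penalization.

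\begin{lemma}\label{lem:pen}
Let $\Lambda_0=(|\omega|-m/M)^{-1}\int_\omega f(e(u_0))\dx'$, where $1/\infty=0$. If $(u,h,\Sigma)$ is a minimizing triple and $(v,g,\Sigma')$ is admissible, then
\[
\cG(u,h,\Sigma)\le\cG(v,g,\Sigma')+\Lambda_0\Big(m-\int_\omega g\dx'\Big)^+ .
\]
\end{lemma}

\begin{proof}
Let $m'=\int_\omega g\dx'$. If $m'\ge m$, restrict to a truncation of $g$ with volume $m$. If $m'<m$, let $s=(m-m')/(|\omega|-m'/M)<M$. Translate the triple by $se_d$, use the displacement $u_0$ below height $s$, and restrict to
\begin{equation}\label{eq:lift}
\hat g=s+(1-s/M)g\le\min\{M,g+s\}.
\end{equation}
The new triple has volume $m$. The surface energy has not increased, and the elastic energy has increased by at most $s\int_\omega f(e(u_0))\dx'\le\Lambda_0(m-m')$.
\end{proof}

\begin{proposition}\label{prop:T}
Let $(u,h,\Sigma)$ be a minimizing triple. Then $h$ is bounded, and \eqref{eq:T} holds for $O=\omega\times(-1,\|h\|_\infty+1)$, $A=\Omega_h$, $\vartheta=1$, and $\Lambda=\Lambda_0+1$.
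\end{proposition}

\begin{proof}
\emph{Step 1: A downward variation.} Let $\mu=\hd\mres(\partial^*\Omega_h\cap\Omega)+2\hd\mres\Sigma$, and let $\nu$ be the corresponding unit normal, pointing outwards on $\partial^*\Omega_h$. For $0\le\phi\in C_c^\infty(\{x_d>-1\})$ set
\[
\Phi(x)=\int_{-1}^{x_d}\phi(x',t)\dd t,\qquad\Theta(x)=\int_{-1}^{x_d}|\nabla\phi(x',t)|\dd t,\qquad T_\eps(x)=x-\eps\Phi(x)e_d .
\]
For small $\eps>0$, $T_\eps$ is a diffeomorphism of $\Omega$ which is increasing on vertical lines. It maps $\Omega_h$ onto $\Omega_g$, where $g=h-\eps\Phi(\cdot,h)\le h$.

Restrict the triple to $g^+$. The loss of volume is at most $\eps\int_{\Omega_h}\phi\dx$. A point $y\in\Sigma\cap\Omega_{g^+}^1$ has $y_d>0$, so $y=T_\eps(x)$ for a point $x\in\Omega_h^1$ above $y$, and then $x\in\Sigma$. Thus $\Sigma\cap\Omega_{g^+}^1\subset T_\eps(\Sigma)$. Lemma~\ref{lem:pen} and the first variation of area give
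\begin{align*}
\mu(\Omega)&\le\hd(T_\eps(\partial^*\Omega_h\cap\Omega))+2\hd(T_\eps(\Sigma))+\eps\Lambda_0\int_{\Omega_h}\phi\dx\\
&=\mu(\Omega)-\eps\int(\phi-\nu_d\,\nu\cdot\nabla\Phi)\dd\mu+\eps\Lambda_0\int_{\Omega_h}\phi\dx+o(\eps).
\end{align*}
We have $|\nabla\Phi|\le\Theta$, $\nu_d=0$ on $\Sigma$, and $\nu_d\ge0$ on $\partial^*\Omega_h\cap\Omega$. By the divergence theorem,
\[
\int\nu_d\,\nu\cdot\nabla\Phi\dd\mu\le\int_{\partial^*\Omega_h\cap\Omega}\nu_d\Theta\dd\hd=\int_{\Omega_h}|\nabla\phi|\dx .
\]
Hence $\int\phi\dd\mu\le\int_{\Omega_h}(|\nabla\phi|+\Lambda_0\phi)\dx$. Since $|\Omega_h|<\infty$, this extends by approximation to bounded Lipschitz $\phi\ge0$ vanishing on $\{x_d\le-1\}$. For a general $\phi$ we multiply by $\min\{1,(1+x_d)^+\}$. As $\mu$ is concentrated on $\{x_d\ge0\}$, this gives the inequality with $\Lambda_0+1$.

\emph{Step 2: Boundedness.} Let $b(t)=|\Omega_h\cap\{x_d>t\}|$. Testing with functions of $x_d$, we get $\mu(\{x_d>t\})\le-b'(t)+\Lambda_0b(t)$ for a.e.\ $t>0$. The Sobolev inequality in $BV(\Omega)$ then yields $b^{(d-1)/d}\le C(-b'+b)$. Since $b(t)\to0$ as $t\to\infty$, the last term can be absorbed for large $t$. So $b$ vanishes at a finite height.
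\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
The flat profile with displacement $u_0$ has finite energy, so minimizing triples exist by Proposition~\ref{prop:comp}. The other claims follow from Proposition~\ref{prop:T} and Theorem~\ref{thm:korn}.
\end{proof}

\section{Regularity of minimizers}\label{sec:reg}

From now on $f(\xi)=\mathbb C\xi:\xi$ and $(u,h,\Sigma)$ is a minimizing triple. We use Section~\ref{sec:korn} with $O$ and $A=\Omega_h$ as in Proposition~\ref{prop:T}. Constants may also depend on $\mathbb C$ and $u_0$. Let $w=(u-u_0)\chi_A\in X^2\subset L^2$. Minimality gives
\begin{equation}\label{eq:EL}
\int_A\mathbb C(e(w)+e(u_0)):e(z)\dx=0\qquad\text{for all $z\in X^2$ vanishing on $\{x_d<0\}$.}
\end{equation}
For $B_r(y)\subset O$ define
\[
\beta(y,r)=\frac{\mu(B_r(y))}{r^{d-1}}+\frac{|B_r(y)\sm A|}{r^d},\qquad E(y,r)=\int_{B_r(y)}|e(w)|^2\dx+r^{d-1/4}.
\]

\subsection{Downward propagation and decay of the elastic energy}

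\begin{lemma}\label{lem:mono}
Let $y=x-te_d$ with $t\ge0$. If $r\le1$ and $B_{2r}(x)\cup B_{2r}(y)\subset O$, then $\beta(y,r)\le C\beta(x,2r)$.
\end{lemma}

\begin{proof}
Since $A$ is a subgraph, $|B_r(y)\sm A|\le|B_r(x)\sm A|$. Let $V=(\R^d\sm A)-te_d$. In $B_r(y)$ we have $V^0\subset A^1$ and $(\Sigma\cap V^0)+te_d\subset\Sigma$. Hence $\mu(B_r(y)\cap V^0)\le\mu(B_r(x))$.

Next, test \eqref{eq:T} with $\zeta(\chi_V*\varrho_\eps)$, where $\zeta$ is a cut-off function between $B_r(y)$ and $B_{2r}(y)$. At $\hd$-a.e.\ point outside $V^0$, the limit of $\chi_V*\varrho_\eps$ is at least $\frac12$. Thus
\[
\tfrac12\mu(B_r(y)\sm V^0)\le\hd(\partial^*A\cap B_{2r}(x))+(Cr^{-1}+\Lambda)|B_{2r}(x)\sm A| .\qedhere
\]
\end{proof}

The next lemma uses only \eqref{eq:EL}. No variation of the shape is involved.

\begin{lemma}[Decay]\label{lem:decay}
There are $\tau,\eps_1\in(0,1)$ such that $E(y,\tau r)\le\tau^{d-1/2}E(y,r)$ whenever $B_r(y)\subset O$, $r\le\eps_1$, and $\beta(y,r)\le\eps_1$.
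\end{lemma}

\begin{proof}
Fix $\tau<1/32$. Suppose that the inequality fails for $(y_n,r_n)$, with $r_n\to0$ and $\beta(y_n,r_n)\to0$. The constants below do not depend on $\tau$. With $E_n=E(y_n,r_n)$, define on $B_1$
\[
w_n(x)=(r_n^{d-2}/E_n)^{1/2}w(y_n+r_nx),\qquad F_n(x)=(r_n^d/E_n)^{1/2}e(u_0)(y_n+r_nx).
\]
Then $\|e(w_n)\|_{L^2(B_1)}\le1$ and $\|F_n\|_\infty\le Cr_n^{1/8}$. Let $A_n$ be the rescaled film and $\{x_d<t_n\}$ the rescaled substrate. We may assume that $t_n\to t\in[-\infty,\infty]$.

By Proposition~\ref{prop:pk} there are rigid motions $a_n$ such that $z_n=(w_n-a_n)\chi_{A_n}$ satisfies $\|z_n\|_{L^{\bar s}(B_{1/2})}\le C$. If $t\ge-\frac14$, then $w_n=0$ on a fixed portion of $A_n\cap B_{1/2}$, and by \eqref{eq:aff} we can take $a_n=0$. So in all cases $z_n=0$ on $B_{1/4}\cap\{x_d<t_n\}$ for large $n$.

By Theorem~\ref{thm:cc}(i) and $\bar s>2$, a subsequence of $z_n$ converges strongly in $L^2(B_{1/4})$ to some $z$, and $e(z_n)\rightharpoonup e(z)$. Since $\hd(J_{z_n})\to0$, we have $z\in H^1(B_{1/4};\R^d)$, with norm at most $C$. Moreover $z=0$ on $\{x_d<t\}$. Testing \eqref{eq:EL} with smooth functions multiplied by $\chi_{A_n}$, we get $\operatorname{div}\mathbb Ce(z)=0$ in $B_{1/4}\cap\{x_d>t\}$. By the interior and flat boundary estimates for elliptic systems with constant coefficients, $z$ is $C$-Lipschitz in $B_{1/8}$.

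Let $c=z(0)$ if $t<-3\tau$, and $c=0$ otherwise. Then $|z-c|\le C\tau$ in $B_{2\tau}$. Let $\zeta$ be a cut-off function between $B_\tau$ and $B_{2\tau}$. For large $n$ the function $\zeta^2(z_n-c)\chi_{A_n}$ is admissible in the rescaled equation \eqref{eq:EL}. With Young's inequality this gives
\[
\limsup_{n\to\infty}\int_{B_\tau}|e(w_n)|^2\dx\le C\tau^{-2}\int_{B_{2\tau}}|z-c|^2\dx\le C\tau^d .
\]
Hence $\limsup_nE(y_n,\tau r_n)/E_n\le C\tau^d+\tau^{d-1/4}$. For small $\tau$ this is less than $\tau^{d-1/2}$, a contradiction.
\end{proof}

\subsection{Closing the cuts in a column}

\begin{proposition}\label{prop:clear}
Let $x\in O$ with $\lim_{r\to0}\beta(x,r)=0$. Then $\beta(x,r)=0$ for some $r>0$.
\end{proposition}

\begin{proof}
We may assume $x_d\ge0$. Since $x\in A^1$, we have $x_d<\|h\|_\infty\le M$. Define
\[
I=\{x'\}\times[0,x_d],\qquad D_s=\{y:\operatorname{dist}(y,I)<s\}.
\]
Fix $\eps>0$, small in terms of $d$, $\eps_0$, and $\eps_1$. The radius $R$ will be chosen small, and in particular such that $D_{3R}\subset O\cap\{y_d<M\}$. The sets $A\cup D_s$, $s\le3R$, are then subgraphs. We write $C_x$ for constants which may depend on $x$, $\eps$, and the minimizer, but not on $R$.

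\emph{Step 1: A stopping radius.} By Lemma~\ref{lem:mono}, $\sup_{z\in I}\beta(z,r)\to0$ as $r\to0$. Iterating Lemma~\ref{lem:decay}, we find $E(z,r)\le C_xr^{d-1/2}$ for all $z\in I$ and all small $r$. Each ball $B_R(y)$ with $y\in D_{2R}$ lies in some $B_{3R}(z)$ with $z\in I$. Therefore
\begin{equation}\label{eq:top}
\lim_{R\to0}\,\sup_{y\in D_{2R}}\beta(y,R)=0,\qquad \sup_{y\in D_{2R}}E(y,R)\le C_xR^{d-1/2}.
\end{equation}
For $y\in D_{2R}$ define
\[
\rho(y)=\sup\{r\in(0,R]:\mu(B_r(y))>\eps r^{d-1}\},\qquad\sup\emptyset=0 .
\]
The function $\rho$ is lower semicontinuous, so $U=\{\rho>0\}$ is open. By the definition of $\rho$ and by \eqref{eq:top},
\begin{equation}\label{eq:stop}
\eps\rho(y)^{d-1}\le\mu(B_{\rho(y)}(y)),\qquad\lim_{R\to0}\,\sup_{D_{2R}}\rho/R=0 .
\end{equation}
In particular, we may assume $\rho\le R/100$. We claim that
\begin{equation}\label{eq:above}
\beta(y,r)\le2\eps,\quad E(y,r)\le C_xr^{d-1/2}\qquad\text{for }y\in D_{2R},\ \rho(y)\le r\le R,\ r>0 .
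\end{equation}
For these radii $\mu(B_r(y))\le\eps r^{d-1}$. By the relative isoperimetric inequality, one of $|B_r(y)\cap A|$ and $|B_r(y)\sm A|$ is at most $C\eps^{d/(d-1)}r^d\le\eps r^d$. For $r=R$ it is the second, by \eqref{eq:top}. By continuity in $r$, it is always the second. This proves the first bound. The second follows from \eqref{eq:top} by iterating Lemma~\ref{lem:decay}. Note that \eqref{eq:above} also gives $|(D_R\sm U)\sm A|=0$.

\emph{Step 2: A Sobolev extension.} We construct $\tilde w\in H^1(D_R;\R^d)$ which vanishes on $\{y_d<0\}$, equals $w$ a.e.\ in $D_R\sm U$, and satisfies
\begin{equation}\label{eq:ext}
\int_{U\cap D_s}\big(|e(\tilde w)|^2+\ell^{-2}\chi_A|\tilde w-w|^2\big)\dd y\le C\int_{U\cap D_{s+\ell}}|e(w)|^2\dd y
\end{equation}
whenever $s\le R$ and $\rho\le\ell$ on $D_s$.

The function $\delta(y)=\inf_{z\in D_{2R}}(\rho(z)+|y-z|)$ is $1$-Lipschitz. In $D_R$ it satisfies $\delta\le\rho$, it is positive exactly on $U$, and $B_{\delta(y)}(y)\subset U$. Let $\delta_n=\max\{\delta,1/n\}$, with $n\ge100/R$. For $y\in D_R$ there is $z\in D_{2R}$ with $\rho(z)+|y-z|<2\delta_n(y)$. Applying \eqref{eq:above} to $B_{3\delta_n(y)}(z)$, we get
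\begin{equation}\label{eq:wh}
\beta(y,\delta_n(y))\le2\cdot3^d\eps\qquad\text{for }y\in D_R .
\end{equation}

By Vitali's lemma, cover $D_R$ by finitely many balls $B^i=B_{r_i}(y_i)$, with $y_i\in D_R$ and $r_i=\delta_n(y_i)/20$, such that the concentric balls $\frac15B^i$ are disjoint. As $\delta_n$ is $1$-Lipschitz, the balls $8B^i$ have bounded overlap, and those which intersect have comparable radii. Take $0\le\psi_i\in C_c^\infty(2B^i)$ with $\sum_i\psi_i=1$ in $D_R$ and $|\nabla\psi_i|\le C/r_i$. By \eqref{eq:wh} and Proposition~\ref{prop:pk} there are rigid motions $a_i$ with
\[
\|w-a_i\|_{L^2(A\cap4B^i)}\le Cr_i\|e(w)\|_{L^2(8B^i)} .
\]
If $2B^i$ meets $\{y_d<0\}$, then $w=0$ on a fixed portion of $A\cap4B^i$, and by \eqref{eq:aff} we can take $a_i=0$. If $2B^i$ meets $2B^k$, then $|A\cap4B^i\cap4B^k|\ge cr_i^d$ by \eqref{eq:wh}, and \eqref{eq:aff} gives
\[
\|a_i-a_k\|_{L^2(2B^i)}\le Cr_i\|e(w)\|_{L^2(8B^i\cup8B^k)} .
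\]
Let $w_n=\sum_i\psi_ia_i$. In $D_R\cap2B^i$, $e(w_n)$ is the symmetric part of $\sum_k(a_k-a_i)\otimes\nabla\psi_k$. Also, $y\in2B^i$ implies $8B^i\subset B_{\delta_n(y)}(y)$. So for every measurable $Y\subset D_R$,
\begin{equation}\label{eq:wn}
\int_Y\big(|e(w_n)|^2+\delta_n^{-2}\chi_A|w_n-w|^2\big)\dd y\le C\int_{Y_n}|e(w)|^2\dd y,\qquad Y_n=\bigcup_{y\in Y}B_{\delta_n(y)}(y).
\end{equation}

Take first $Y=D_R$. Since $w_n=0$ on $\{y_d<0\}$, the classical Korn inequality shows that a subsequence of $w_n$ converges weakly in $H^1(D_R;\R^d)$ to some $\tilde w$. On $D_R\sm U$ we have $\delta_n=1/n$, so $\tilde w=w$ a.e.\ there. Next take a compact $Y\subset U\cap D_s$. For large $n$ we have $\delta_n=\delta\le\ell$ on $Y$, and $Y_n\subset U\cap D_{s+\ell}$. Letting $n\to\infty$ in \eqref{eq:wn} and exhausting $U\cap D_s$, we obtain \eqref{eq:ext}.

\emph{Step 3: The comparison estimate.} We show that, for $s,\ell>0$,
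\begin{equation}\label{eq:step}
s+6\ell\le R\ \text{ and }\ \rho\le\ell\text{ on }D_{s+5\ell}\qquad\Longrightarrow\qquad\mu(D_s)\le C_x\ell^{1/2}\mu(D_{s+6\ell}).
\end{equation}

\emph{The new profile.} Let $V=\Omega\sm A$, and let $(y_k)_k$ be a maximal $\ell$-separated subset of $D_s$. The balls $B_\ell(y_k)$ cover $D_s$, and each point lies in at most $5^d$ of the balls $B_{2\ell}(y_k)$. For each $k$ there is $t_k\in(\ell,2\ell)$ such that
\[
\hd(V^1\cap\partial B_{t_k}(y_k))\le\tfrac12\,5^{-d}\,\hd(\partial^*A\cap B_{t_k}(y_k)).
\]
Otherwise $b(t)=|V\cap B_t(y_k)|$ would be positive on $(\ell,2\ell)$, and the isoperimetric inequality would give $b^{(d-1)/d}\le C(d)b'$ a.e.\ there. Then $b(2\ell)\ge c(d)\ell^d$, contradicting \eqref{eq:above}.

Let $B=\bigcup_kB_{t_k}(y_k)$, so that $D_s\subset B\subset D_{s+2\ell}$. Summing over $k$, we get
\[
\hd(\partial^*(A\cup B)\cap\Omega)\le\hd(\partial^*A\cap\Omega)-\tfrac12\hd(\partial^*A\cap B).
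\]
Let $g$ be the function associated with $F=A\cup B$ in \eqref{eq:rearr}. Since $A$ and $A\cup D_{s+2\ell}$ are subgraphs, $A\subset\Omega_g\subset A\cup D_{s+2\ell}$. In particular, $g$ is a profile of volume at least $m$.

\emph{The new cut.} The set $\Sigma'=\Sigma\sm D_{s+3\ell}$ is a vertical cut for $g$. Indeed, a point above a point of $\Sigma'$ lies outside $D_{s+3\ell}$, and near such a point $\Omega_g$ and $A$ coincide. Altogether,
\begin{equation}\label{eq:gain}
\hd(\partial^*\Omega_g\cap\Omega)+2\hd(\Sigma')\le\mu(O)-\tfrac12\mu(D_s).
\end{equation}

\emph{The new displacement.} Let $\zeta\in C_c^\infty(D_{s+4\ell};[0,1])$ with $\zeta=1$ on $D_{s+3\ell}$ and $|\nabla\zeta|\le2/\ell$. Set
\[
u'=\big(u_0+\zeta\tilde w+(1-\zeta)w\big)\chi_{\Omega_g}.
\]
The function in brackets is $H^1$ in $D_{s+3\ell}$, and elsewhere it jumps only where $w$ does. So $(u',g,\Sigma')$ is admissible. Outside $U\cap D_{s+4\ell}$ we have $u'=u$, and hence $e(u')=e(u)$, almost everywhere. Where $\nabla\zeta\ne0$ we have $\chi_{\Omega_g}=\chi_A$. Lemma~\ref{lem:pen}, \eqref{eq:gain}, and \eqref{eq:ext} therefore give
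\[
\tfrac12\mu(D_s)\le\int_{U\cap D_{s+4\ell}}f(e(u'))\dd y\le C\int_{U\cap D_{s+5\ell}}(1+|e(w)|^2)\dd y .
\]
By Vitali's lemma there are disjoint balls $B_{\rho_i}(z_i)$, with $z_i\in U\cap D_{s+5\ell}$ and $\rho_i=\rho(z_i)\le\ell$, such that the balls $B_{5\rho_i}(z_i)$ cover $U\cap D_{s+5\ell}$. By \eqref{eq:above} and \eqref{eq:stop}, the last integral is at most
\[
C\sum_iE(z_i,5\rho_i)\le C_x\sum_i\rho_i^{d-1/2}\le C_x\ell^{1/2}\sum_i\mu(B_{\rho_i}(z_i))\le C_x\ell^{1/2}\mu(D_{s+6\ell}).
\]
This proves \eqref{eq:step}.

\emph{Step 4: Iteration.} Let $s_j=\frac R2(1+2^{-j})$ and $\ell_j=2^{-j-5}R$, so that $s_j=s_{j+1}+8\ell_j$. We show by induction that, for $R$ small,
\begin{equation}\label{eq:Hj}
\rho\le\ell_j\qquad\text{on }D_{s_{j+1}+5\ell_j}
\end{equation}
for all $j\ge0$. If $R$ is small, \eqref{eq:Hj} and \eqref{eq:step} imply $\mu(D_{s_{j+1}})\le R^{1/4}\mu(D_{s_j})$. By \eqref{eq:stop}, we may also assume that \eqref{eq:Hj} holds for $j\le8d$.

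Let $j>8d$, and suppose that \eqref{eq:Hj} holds for all smaller indices. Then $\mu(D_{s_j})\le R^{j/4}\mu(O)$. For $y\in D_{s_{j+1}+5\ell_j}$ we know that $\rho(y)\le\ell_{j-1}=2\ell_j$, so $B_{\rho(y)}(y)\subset D_{s_j}$. By \eqref{eq:stop},
\[
\eps\rho(y)^{d-1}\le R^{j/4}\mu(O)\le R^{d}R^{j/8}\mu(O)\le\eps\ell_j^{d-1},
\]
provided that $R^{1/8}\le2^{1-d}$ and $R\mu(O)\le32^{1-d}\eps$. This completes the induction.

Letting $j\to\infty$, we find $\mu(D_{R/2})=0$. So $\chi_A$ is a.e.\ constant in $D_{R/2}$. Since $x\in A^1$, it follows that $\beta(x,R/2)=0$.
\end{proof}

\subsection{Proof of the main theorem}
To compare with smooth configurations we approximate from inside. The following variant of \cite[Lemma~4.3]{CS} and of \cite{Sc} allows for cuts. It is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:inner}
Let $h\in BV(\omega)$ be a bounded lower semicontinuous profile. Let $\Sigma$ be a vertical cut of finite measure with $\partial\Omega_h\cap\Omega\teq(\partial^*\Omega_h\cap\Omega)\cup\Sigma$. Then there are $g_n\in C^\infty(\omega)$ with $0\le g_n\le h$, $g_n\to h$ in $L^1(\omega)$, and
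\[
\limsup_{n\to\infty}\int_\omega\sqrt{1+|\nabla g_n|^2}\dx'\le\hd(\partial^*\Omega_h\cap\Omega)+2\hd(\Sigma).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Proof of (i).} Let $A_*=\{x\in O:\lim_{r\to0}\beta(x,r)=0\}\subset A^1$. By Proposition~\ref{prop:clear}, $A_*$ is open and $\mu(A_*)=0$. It contains $\omega\times(-1,0)$ and, by Lemma~\ref{lem:mono}, every point of $\Omega$ lying below one of its points. So $A_*=\Omega_{h_*}$ for a lower semicontinuous $h_*$ with $0\le h_*\le\|h\|_\infty$.

By \cite[(2.41)]{AFP}, $r^{1-d}\mu(B_r(x))\to0$ for $\hd$-a.e.\ $x\in A^1\sm\Sigma$. Hence $A^1\sm A_*\teq\Sigma$, and $h_*=h$ a.e. By \eqref{eq:dens}, $\overline{A_*}\cap\Omega=\Omega\sm A^0$. Therefore
\[
\partial A_*\cap\Omega=(\partial^*A\cap\Omega)\cup(A^1\sm A_*)\teq(\partial^*A\cap\Omega)\cup\Sigma .
\]
From now on we take $h=h_*$.

\emph{Step 2: Proof of (ii).} Since $\hd(J_u\cap\Omega_h)=0$, we have $u\in H^1_{\rm loc}(\Omega_h;\R^d)$, and so $u\in H^1(\Omega_h;\R^d)$ by Theorem~\ref{thm:ex}. In $\Omega_h^+$ it solves $\operatorname{div}\mathbb Ce(u)=0$, and thus it is smooth there. If $v$ is as in (ii), its extension by zero belongs to $X^q$, by (i) and Subsection~\ref{sec:gsbd}. So Theorem~\ref{thm:korn} applies.

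\emph{Step 3: Equivalence of the problems.} Let $\mathfrak m=\cG(u,h,\Sigma)$. By (i) and (ii), $\Gs(u,h)=\mathfrak m$. Conversely, let $(v,g)$ have volume $m$ and $\Gs(v,g)<\infty$. Then $g\in BV(\omega)$, and $v$ is in $GSBD^2$ on bounded cylinders, with $J_v\tsub\partial\Omega_g$. The set $K=\partial\Omega_g\cap\Omega_g^1=\Omega_g^1\sm\Omega_g$ satisfies $(K+te_d)\cap\Omega_g^1\subset K$ for $t\ge0$. Lemma~\ref{lem:hull}, with $J=J_v\cap K$ and $\lambda=\hd\mres K$, gives a vertical cut $\Sigma'$ such that $\mathfrak m\le\cG(v,g,\Sigma')\le\Gs(v,g)$. Hence $\min\Gs=\mathfrak m$.

Next, restrict $u$ to the profiles $g_n$ of Lemma~\ref{lem:inner}, and restore the volume by the construction \eqref{eq:lift}, in which $s\to0$. This gives pairs $(u_n,h_n)\to(u,h)$ of volume $m$, with $h_n$ smooth and $\limsup_nG(u_n,h_n)\le\mathfrak m$. So $\oG(u,h)\le\mathfrak m$ and $\inf G\le\mathfrak m$.

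Finally, let $(v,g)$ have volume $m$ and $\oG(v,g)<\infty$. Proposition~\ref{prop:comp}, applied to a recovery sequence with empty cuts, provides $\Sigma'$ with $\mathfrak m\le\cG(v,g,\Sigma')\le\oG(v,g)$. Since $\oG\le G$, this proves (iii). It also shows that the minimizers of $\oG$ are exactly the pairs which are part of a minimizing triple.
\end{proof}

\appendix
\section{Auxiliary results}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:meas}]
Consider the cubes $Q\subset O$ of a grid of size $\ell$ which satisfy $|Q\cap P|\ge|Q|/2$. They cover $P$ up to a set whose measure tends to zero with $\ell$. On each of them, Theorem~\ref{thm:ccs} gives a set $S_n^Q$ and a rigid motion $a_n^Q$. Combining the bound on $|S_n^Q|$ with $|S_n^Q|\le\ell^d$, we get $|S_n^Q|\le C\ell\,\hd(J_{v_n}\cap Q)$. If $|S_n^Q|>|Q|/4$, replace $S_n^Q$ by $Q$. We still have $\sum_Q|S_n^Q|\le C\ell$, uniformly in $n$.

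Fix $Q$, and consider the indices $n$ for which no replacement was made. Both $v_n$ and $v_n-a_n^Q$ are $o(1)$ on a subset of $Q$ of measure at least $|Q|/8$. Hence $a_n^Q\to0$ by \eqref{eq:aff}, and so $\|\nabla v_n\|_{L^p(Q\sm S_n^Q)}\to0$. We conclude by letting first $n\to\infty$ and then $\ell\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
Let $K=\partial\Omega_h\cap\Omega$ and $\mu=\hd\mres(\partial^*\Omega_h\cap\Omega)+2\hd\mres\Sigma$. Fix $\eps\in(0,\frac18)$. Constants do not depend on $\eps$.

\emph{Step 1: Removing a neighborhood of $K$.} For $\mu$-a.e.\ $x$ and all small $r$ there is $\sigma\in(\eps,2\eps)$ such that the slab $S=B_r(x)\cap\{|(y-x)\cdot\nu(x)|<\sigma r\}$ satisfies
\[
\mu(\overline{B_r(x)}\sm S)\le\eps\mu(B_r(x)),\qquad\hd(\partial S\cap\Omega_h)\le(1+C\eps)\mu(B_r(x)),
\]
and $r^{d-1}\le C\mu(B_r(x))$. This follows by blow-up. On $\Sigma$, the measure $\mu$ has density two, which pays for both flat faces of $S$. On $\partial^*\Omega_h$, Fubini's theorem allows us to choose $\sigma$ so that the outer face meets $\Omega_h$ in a set of measure $o(r^{d-1})$.

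By the Vitali--Besicovitch theorem, finitely many such balls, with disjoint closures in $\Omega$ and radii less than $\eps$, cover $K$ up to measure $\eps$. The part of $K$ outside their slabs is relatively closed in $\Omega$ and has measure at most $C\eps$. Split it into compact sets according to the dyadic size of the distance to $\partial\Omega$, and cover each of them by finitely many sufficiently small open balls. We obtain a family which is locally finite in $\Omega$, with radii $r_i<\eps$ and $\sum_ir_i^{d-1}\le C\eps$.

Let $V$ be the union of these balls and of the slabs, and let $F=\Omega_h\sm V$. Since $K\subset V$, the set $F$ is relatively closed in $\Omega$, and $\partial F\cap\Omega\subset\partial V\cap\Omega_h$. Thus
\[
\omega\times(-1,-\tfrac12)\subset F,\qquad|\Omega_h\sm F|\le C\eps,\qquad\hd(\partial F\cap\Omega)\le\mu(\Omega)+C\eps .
\]

\emph{Step 2: Smoothing.} Extend $F$ by $\omega\times(-\infty,-1]$. Let $(\psi_k)_k\subset C_c^\infty(\omega)$ be a locally finite partition of unity, and set $\varphi=\sum_k\psi_k(x')\,(\chi_F*\varrho_{\eps_k})$. For sufficiently small $\eps_k$ we have $0\le\varphi\le\chi_{\Omega_h}$ in $\Omega$, $\varphi=1$ on $\{x_d=-1\}$, and $\|\varphi-\chi_F\|_{L^1(\Omega)}\le\eps$. Using $\sum_k\nabla\psi_k=0$, we can also ensure that $\int_\Omega|\nabla\varphi|\dx\le\mu(\Omega)+C\eps$.

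The function $g(x')=-1+\int_{-1}^\infty\varphi\dx_d$ is smooth, $g\le h$, and $\|g-h\|_{L^1}\le C\eps$. Since $(\nabla g,-1)=\int_{-1}^\infty\nabla\varphi\dx_d$,
\[
\int_\omega\sqrt{1+|\nabla g|^2}\dx'\le\int_\Omega|\nabla\varphi|\dx\le\mu(\Omega)+C\eps .
\]
It remains to compose $g$ with a smooth $1$-Lipschitz function $\theta$ such that $(t-\eps)^+\le\theta(t)\le t^+$, and to let $\eps\to0$.
\end{proof}

\end{document}
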